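\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\R}{\mathrm{R}_\delta}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Qu}{\mathrm{Q}}
\newcommand{\Pe}{\mathrm{P}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Rep}{Rep}
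\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sdim}{sdim}

\begin{document}

\title[Derived invariants of classical supergroups]{Derived invariant theory of the classical supergroups and extensions between tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the first and second fundamental theorem of invariant theory for $\OSp(r|2n)$ in all cohomological degrees. The extensions between tensor powers of the natural representation $V$ are generated by Brauer diagrams and finitely many characteristic classes, and we find all relations. We deduce this from a formula which expresses $\Ext^*(V^{\otimes d},M)$, for an arbitrary module $M$, through the cohomology of $M$ over the subgroups $\OSp(2s|2s)$. The formula and the fundamental theorems hold for $\GL(m|n)$, $\Qu(n)$ and $\Pe(n)$ as well. As applications we present the Yoneda algebra of the indecomposable tensors over the Khovanov algebra of type B and compute the cohomology of $\mathfrak{osp}(r|2n)$ with coefficients in every direct summand of $V^{\otimes d}$.
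\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Invariants of tensor powers}
Weyl's two fundamental theorems describe the morphisms between tensor powers of the natural representation of $\mathrm{O}(r)$. The first says that they are spanned by Brauer diagrams, and the second gives the relations. Both remain true for the orthosymplectic supergroup $G=\OSp(r|2n)$ and $V=\C^{r|2n}$, by work of Sergeev \cite{Ser} and Lehrer--Zhang \cite{LZ1,LZ2}.

In terms of Deligne's category $\Rep_\delta$, $\delta=r-2n$, the first theorem says that the symmetric monoidal functor $\F\colon\Rep_\delta\to G\text{-mod}$ is full. Its kernel was described on objects by Comes--Heidersdorf \cite{CH} and on morphisms by Coulembier \cite{Cou}. The indecomposable summands of the $V^{\otimes d}$ are the nonzero images $\F\R(\lambda)$ of the indecomposable objects of $\Rep_\delta$. Building on Ehrig--Stroppel \cite{ES}, Heidersdorf--Nehme--Stroppel \cite{HNS} determined their Loewy layers.

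Taking invariants under a supergroup is however not exact, and the fundamental theorems only see the degree zero part of
\[
\Ext^*_G(V^{\otimes a},V^{\otimes b})=H^*(G,V^{\otimes(a+b)}).
\]
For trivial coefficients this ring was computed by Boe--Kujawa--Nakano \cite{BKN}, and the cohomology of the Lie superalgebra by Fuks--Leites \cite{FL}. Pimenov \cite{Pim} computed the Lie superalgebra cohomology of $\mathfrak{gl}(m|n)$ with coefficients in $S^\lambda V\otimes S^\lambda V^*$ in his work on Gelfand--Fuks cohomology. We know of no such computation in the literature for $\OSp(r|2n)$.

In this article we extend both fundamental theorems to all degrees. Put $k=\min(\lfloor r/2\rfloor,n)$. Then $H^*(G,\C)=\C[p_1,\dots,p_k]$ with $\deg p_i=4i$, and we set $p_0=1$. The supergroups $G^{(s)}=\OSp(r-2s|2n-2s)$, $0\leq s\leq k$, share the parameter $\delta$. Let $V^{(s)}$ be the natural representation of $G^{(s)}$ and $I_s$ the kernel of $\F^{(s)}\colon\Rep_\delta\to G^{(s)}\text{-mod}$.

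\begin{thmintro}\label{thmA}
For all objects $X,Y$ of $\Rep_\delta$ the map
\[
\Hom_{\Rep_\delta}(X,Y)\otimes\C[p_1,\dots,p_k]\to\Ext^*_G(\F X,\F Y)
\]
is surjective, and its kernel is $\sum_{s=0}^kI_s(X,Y)\otimes p_s\,\C[p_1,\dots,p_k]$. In particular
\[
\Ext^*_G(\F X,\F Y)\cong\bigoplus_{s=0}^k\Hom_{G^{(s)}}(\F^{(s)}X,\F^{(s)}Y)\otimes p_s\,\C[p_1,\dots,p_s],
\]
and $\Ext^i_G(V^{\otimes a},V^{\otimes b})=0$ unless $i$ is divisible by $4$.
\end{thmintro}

The map respects Yoneda products and tensor products. Theorem \ref{thmA} is therefore a presentation of the graded monoidal category formed by the tensor powers and all their extensions.

\subsection{Khovanov's arc algebra}
By \cite{ES}, the algebra $K=\bigoplus_{\lambda,\mu}\Hom(\R(\lambda),\R(\mu))$ is the Khovanov algebra of type B. Write $e_\lambda$ for its idempotents and $\kappa(\lambda)$ for the layer number of the weight diagram of $\lambda$. The abelian category of $G$-modules is described in \cite{ES,HNS} by a subquotient of $K$ which keeps only the layer $\kappa=k$. Theorem \ref{thmA} shows how the lower layers enter the derived category.

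\begin{corintro}\label{corB}
There is an isomorphism of graded algebras
\[
\bigoplus_{\lambda,\mu}\Ext^*_G(\F\R(\lambda),\F\R(\mu))\cong K[p_1,\dots,p_k]\big/\big(p_se_\lambda\mid 0\leq s\leq k,\ \kappa(\lambda)+s>k\big),
\]
where $K$ is placed in cohomological degree zero.
\end{corintro}

\subsection{Arbitrary coefficients and superspheres}
Theorem \ref{thmA} is the case $M=\C$ of a statement about all modules. The subgroup $H_s=\OSp(2s|2s)$ of $G$ commutes with $G^{(s)}$, so that $H^*(H_s,M)$ is a $G^{(s)}$-module for any $G$-module $M$. We write $\res\colon H^*(H_{s+1},M)\to H^*(H_s,M)$ for the restriction, and $\pr$ for the tensor powers of the orthogonal projection $V^{(s)}\to V^{(s+1)}$.

\begin{thmintro}\label{thmC}
For every $G$-module $M$ and every $d\geq0$, restriction and projection identify $H^*(G,V^{\otimes d}\otimes M)$ with the space of families
\[
c_s\in\big((V^{(s)})^{\otimes d}\otimes H^*(H_s,M)\big)^{G^{(s)}},\qquad 0\leq s\leq k,
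\]
which satisfy $(\pr\otimes1)c_s=(1\otimes\res)c_{s+1}$ for all $s<k$.
\end{thmintro}

So the tensor factors contribute only through ordinary invariants. We prove this simultaneously for $\OSp(r|2n)$, $\GL(m|n)$, $\Qu(n)$ and $\Pe(n)$ (Theorem \ref{main}), and obtain the derived fundamental theorems for all four series (Theorem \ref{fundamental}).

The proof is an induction on $\dim V$. Each classical supergroup acts on a supersphere with a smaller classical supergroup as stabilizer. The functions on the sphere are a filtered colimit of summands of tensor powers, so Shapiro's lemma gives the theorem after tensoring with them. A descent argument then removes this factor.

Theorem \ref{thmC} is modelled on the stable element theorem of Cartan--Eilenberg \cite[Chapter XII]{CE} for finite groups. The use of splittings of $\C[G/G']$ to control restriction for supergroups is due to Serganova--Sherman \cite{SS}. Our splitting is Pizzetti's formula, which was brought to the supersphere by De Bie--Sommen \cite{DBS}.

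\subsection{Direct summands and the Lie superalgebra}
Let $r\geq1$ and $\g=\mathfrak{osp}(r|2n)$, and let $\Ber$ be the nontrivial character of the component group of $G$. For any $G$-module $M$ we have
\begin{equation}\label{connected}
H^*(\g,\g_\ev;M)=H^*(G,M)\oplus H^*(G,M\otimes\Ber).
\end{equation}
For $M=V^{\otimes d}$ the second summand is not reached by Brauer diagrams. In degree zero it comes from Sergeev's super Pfaffian \cite{Ser,LZ3}. In higher degrees the super Pfaffians of all the $G^{(s)}$ appear, each multiplied by an Euler class $\epsilon_s\in H^{2s}(H_s,\Ber)$.

\begin{thmintro}\label{thmD}
There is an isomorphism of graded vector spaces
\[
H^*(G,V^{\otimes d}\otimes\Ber)\cong\bigoplus_{s=0}^k\big((V^{(s)})^{\otimes d}\otimes\Ber\big)^{G^{(s)}}\otimes\epsilon_s\,\C[p_1,\dots,p_s].
\]
\end{thmintro}

Together these results extend the theorem of Fuks--Leites from the trivial module to all indecomposable tensors.

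\begin{corintro}\label{corE}
Let $R=\F\R(\lambda)$ be nonzero and put $s=k-\kappa(\lambda)$. Then $H^*(\g,R)=0$ unless $\F^{(s)}\R(\lambda)$ is the injective hull of a character $\chi\in\{\C,\Ber\}$ of $G^{(s)}$. If it is, and if $r>2s$, then as graded vector spaces
\[
H^*(\g,R)\cong H^*(\mathfrak{so}(r))\otimes\Lambda(y_{s+1},\dots,y_n),\qquad\deg y_i=4i-1,
\]
with all degrees raised by $2s$ when $\chi=\Ber$. In the remaining case $r=2s$ the module $R$ is trivial and $H^*(\g,R)\cong H^*(\mathfrak{sp}(2n))$.
\end{corintro}

For a general module $M$, Theorem \ref{thmC} is a reduction: we do not evaluate the groups $H^*(H_s,M)$ beyond the case of characters. Nor do we decompose tensor products of two arbitrary irreducible modules.

\section{The classical supergroups}\label{sec:groups}

We work over $\C$. Modules are rational and may be infinite dimensional, and invariants may have either parity. We write $G_\ev$ for the underlying algebraic group of $G$, $\g=\g_\ev\oplus\g_\od$ for its Lie superalgebra and $\Pi$ for the parity shift.

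\subsection{The four series}

\begin{defi}
A \emph{classical space} is a finite dimensional vector superspace $V$ with one of the following structures: a nondegenerate even element of $S^2V^*$ (type $\OSp$), no structure (type $\GL$), an odd involution $J$ (type $\Qu$), or a nondegenerate odd element $\beta$ of $S^2V^*$ (type $\Pe$). We put $\delta=\sdim V$ and let $G=G(V)$ be the automorphism supergroup of $V$.
\end{defi}

Thus $G$ is $\OSp(r|2n)$, $\GL(m|n)$, $\Qu(n)$ or $\Pe(n)$. We let $k$ be $\min(\lfloor r/2\rfloor,n)$, $\min(m,n)$, $n$ or $n$ accordingly, and fix a decomposition into classical spaces
\begin{equation}\label{decomposition}
V=U_1\oplus\dots\oplus U_k\oplus V^{(k)},
\end{equation}
where each $U_i$ has dimension $(2|2)$ in type $\OSp$ and $(1|1)$ otherwise. Note that $V^{(k)}=0$ if and only if $\delta=0$. For $0\leq s\leq k$ put
\[
V^{(s)}=U_{s+1}\oplus\dots\oplus U_k\oplus V^{(k)},\qquad G^{(s)}=G(V^{(s)}),\qquad H_s=G(U_1\oplus\dots\oplus U_s).
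\]
Then $G^{(s)}\times H_s\subseteq G$. We write $T^{a,b}(V)=V^{\otimes a}\otimes(V^*)^{\otimes b}$. The decomposition gives projections $\pr\colon T^{a,b}(V^{(s)})\to T^{a,b}(V^{(s+1)})$.

\subsection{Cohomology}
We use three standard facts about supergroups with reductive underlying group, see \cite{BKN,SS,SSV}.
\begin{itemize}
\item[(H1)] $H^*(G,M)$ is the cohomology of the complex of $G_\ev$-equivariant polynomial maps $c\colon\g_\od\to M$, graded by degree, with $(dc)(x)=x\cdot c(x)$. In particular it commutes with filtered colimits.
\item[(H2)] If $G'\subseteq G$ also has reductive underlying group, then $G/G'$ is smooth and affine. Restriction followed by evaluation at the base point is an isomorphism $H^*(G,\C[G/G']\otimes M)\to H^*(G',M)$.
\item[(H3)] If $M$ is a module for a product $L\times H$, then $H^*(H,M)$ is an $L$-module, and classes restricted from $L\times H$ are $L$-invariant.
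\end{itemize}

By (H1), $H^*(G,\C)=\C[\g_\od]^{G_\ev}$. We define classes $p_i$ in this ring and integers $\varrho(i)$ by the following table, where $x\in\g_\od$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
\text{type}&\text{definition of }p_i&\deg p_i&\varrho(i)\\\hline
\OSp&\det(1+tx^2|_{V_\ev})=\sum p_i(x)t^{2i}&4i&i\\
\GL&\det(1+tx^2|_{V_\ev})=\sum p_i(x)t^{i}&2i&i\\
\Qu&\det(1+tJx|_{V_\ev})=\sum p_i(x)t^{i}&i&i\\
\Pe&\det(1+tx^2|_{V_\ev})=\sum p_i(x)t^{2i}&4i&2i
\end{array}
\]
The $p_i$ restrict to the classes of the same name on each $H_s$.

\begin{lem}\label{classes}
The algebra $H^*(H_s,\C)$ is polynomial on the $p_i$ with $1\leq\varrho(i)\leq s$, and $p_i$ vanishes on $H_s$ if $\varrho(i)>s$. In type $\OSp$ we have $H^*(H_s,\Ber)=\epsilon_s\,\C[p_1,\dots,p_s]$, where $\epsilon_s(x)$ is the Pfaffian of $x^2$ on the even part of $U_1\oplus\dots\oplus U_s$. Here $\epsilon_0=1$, and $\epsilon_{s+1}$ restricts to zero on $H_s$.
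\end{lem}

\begin{proof}
This is classical invariant theory, compare \cite{BKN}. In type $\OSp$, Weyl's theorems for $2s$ vectors show that $x\mapsto x^2$ identifies the $\mathrm{Sp}(2s)$-invariants with $\C[\mathfrak{so}(2s)]$. Now take the invariants and the $\det$-semi-invariants of $\mathrm{O}(2s)$. In types $\GL$ and $\Qu$ one obtains the conjugation invariants of an $s\times s$ matrix. In type $\Pe$ an odd element is a pair $(B,C)$ of a symmetric and a skewsymmetric matrix. The invariants are generated by the traces of the powers of $BC$, hence by the $p_i$, and $B=1$ shows that those with $2i\leq s$ are algebraically independent. The vanishing statements follow from the sizes of the matrices.
\end{proof}

\subsection{The results in degree zero}
By the \emph{structure tensors} of $V$ we mean the identity in $V\otimes V^*$ and, according to the type, the involution $J$ or the form and its inverse.

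\begin{thm}[\cite{Ser,LZ1,DLZ}]\label{fft}
In all four types, $T^{a,b}(V)^G$ is spanned by tensor products of structure tensors with permuted factors.
\end{thm}

Since $\pr$ preserves structure tensors, the projection $T^{a,b}(V)^G\to T^{a,b}(V^{(s)})^{G^{(s)}}$ is surjective.

Now let $V$ be of type $\OSp$. The category $\Rep_\delta$ is the additive Karoubian envelope of the Brauer category with loop value $\delta$. Its indecomposable objects $\R(\lambda)$ are labelled by partitions. For the layer number $\kappa(\lambda)$ we refer to \cite[Section 3]{HNS}. We need only the following properties.

\begin{thm}[\cite{CH,Cou}]\label{deligne}
The functor $\F^{(s)}\colon\Rep_\delta\to G^{(s)}\text{-}\mathrm{mod}$ is full.
\begin{enumerate}
\item The module $\F^{(s)}\R(\lambda)$ is nonzero if and only if $\kappa(\lambda)\leq k-s$. It is then indecomposable and determines $\lambda$. It is projective, or equivalently injective, if and only if $\kappa(\lambda)=k-s$.
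\item The kernel $I_s$ of $\F^{(s)}$ consists of the morphisms which factor through a direct sum of objects $\R(\lambda)$ with $\kappa(\lambda)>k-s$.
\end{enumerate}
\end{thm}

\section{Superspheres}\label{sec:spheres}

In this section we attach to every nonzero classical space a smaller one, and we compare the corresponding homogeneous space with a sphere.

\begin{lem}\label{pizzetti}
Let $E$ be a vector superspace with a nondegenerate even element $q\in S^2E^*$, and assume $D=\sdim E\geq0$. Put $B=\C[E]/(q-1)$. Then $E^*\to B$ has an $\OSp(E)$-equivariant left inverse. If $D>0$, the same holds for $\C\to B$.
\end{lem}

\begin{proof}
Let $\Delta$ be the invariant Laplacian, normalized so that $[\Delta,q]$ acts on polynomials of degree $a$ by $4a+2D$. Put $\varepsilon=1$ for the first statement and $\varepsilon=0$ for the second. If $f$ is homogeneous of degree $2j+\varepsilon$, then $\Delta^{j+1}f=0$, and so
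\[
\Delta^{j+1}(qf)=\sum_{i=0}^j\big(4(2j+\varepsilon-2i)+2D\big)\Delta^jf=\gamma_j\Delta^jf,
\]
with $\gamma_j=2(j+1)(2j+2\varepsilon+D)\neq0$. Define $\pi(f)=(\gamma_0\cdots\gamma_{j-1})^{-1}\Delta^jf$, and let $\pi$ vanish in the degrees not congruent to $\varepsilon$ modulo $2$. Then $\pi(qf)=\pi(f)$, so $\pi$ factors through $B$. It is equivariant and is the identity in degree $\varepsilon$.
\end{proof}

Let $V\neq0$. We choose a classical direct summand $W$ of $V^{(k)}$ if $\delta\neq0$, and of $U_k$ if $\delta=0$. Its dimension is given in the table below. Write $V=V'\oplus W$ and $G'=G(V')$. The space $V'$ inherits a decomposition \eqref{decomposition}, of length $k'=k$ if $\delta\neq0$ and $k'=k-1$ if $\delta=0$. The subgroups $H_s$ with $s\leq k'$ are the same for $V$ and $V'$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
\text{case}&\dim W&E&\sdim E&\dim G/G'\\\hline
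\OSp(r|2n),\ \delta\geq0&(1|0)&V&\delta&(r-1\,|\,2n)\\
\OSp(r|2n),\ \delta<0&(0|2)&\Pi V\oplus(\Pi V)^*&-2\delta&(4n-1\,|\,2r)\\
\GL(m|n),\ \delta\geq0&(1|0)&V\oplus V^*&2\delta&(2m-1\,|\,2n)\\
\GL(m|n),\ \delta<0&(0|1)&\Pi V\oplus(\Pi V)^*&-2\delta&(2n-1\,|\,2m)\\
\Qu(n),\ \Pe(n)&(1|1)&V\oplus V^*&0&(2n-1\,|\,2n-1)
\end{array}
\]
The table also defines a $G$-module $E$. It carries an invariant form $q$, namely the given form in the first row and $q(v,\varphi)=\varphi(v)$ in the others. In each case $\sdim E\geq0$, with equality only if $\delta=0$.

\begin{defi}
Let $E^{(s)}\subseteq E$ be built in the same way from $V^{(s)}$, and put
\[
B_s=\C[E^{(s)}]/(q-1),\qquad A_s=\begin{cases}\C[G^{(s)}/G'^{(s)}]&\text{if }s\leq k',\\0&\text{if }s=k>k'.\end{cases}
\]
Restriction of functions gives maps $B_s\to B_{s+1}$ and $A_s\to A_{s+1}$. Let $Z$ be the exterior algebra on one odd generator $\eta$ in types $\Qu$ and $\Pe$, and $Z=\C$ otherwise. All supergroups act trivially on $Z$.
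\end{defi}

\begin{lem}\label{sphere}
There are $G^{(s)}$-equivariant isomorphisms $B_s\cong A_s\otimes Z$ which commute with the restriction maps.
\end{lem}

\begin{proof}
Let $S\subset E$ be the smooth supervariety $q=1$. Choose an even vector $o$ with $q(o)=1$ in the part of $E$ built from $W$. In types $\Qu$ and $\Pe$ write $o=(v_0,\varphi_0)$, choose a nonzero odd vector $v_1\in W$ and put $o(\eta)=(v_0+\eta v_1,\varphi_0)$. In the other types put $o(\eta)=o$. We claim that
\begin{equation}\label{orbit}
G/G'\times\operatorname{Spec}Z\to S,\qquad(g,\eta)\mapsto g\cdot o(\eta),
\end{equation}
is an isomorphism.

An element of $G$ which fixes $o$ also fixes the vectors and covectors obtained from $o$ by means of the structure tensors. These span $W$ and $W^*$, so the stabilizer of $o$ is $G'$. By Witt's theorem, or by linear algebra when $G_\ev$ is a product of general linear groups, $G_\ev$ acts transitively on the variety underlying $S$. Hence \eqref{orbit} is an isomorphism of the underlying varieties, and $\g/\g'$ injects into $T_oS$.

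We have $\dim S=\dim E-(1|0)$. In the first four rows of the table this equals $\dim G/G'$. In the last row one odd direction is missing. It is supplied by $(v_1,0)$, which is not tangent to the orbit, because the $G$-invariant function $\varphi(Jv)$, respectively $\beta(v,v)$, has nonzero derivative in this direction. By equivariance \eqref{orbit} is bijective on all tangent spaces, and the claim follows.

For $s\leq k'$ the same argument applies to $V^{(s)}$ with the same point $o(\eta)$. This gives compatible isomorphisms. If $s=k>k'$, then $E^{(s)}=0$ and both sides vanish.
\end{proof}

\begin{cor}\label{split}
Let $T=T^{a,b}(V)$ and assume that $\delta\neq0$ or $a+b>0$. Then the map $u\colon T\to T\otimes A_0$, $t\mapsto t\otimes1$, has a $G$-equivariant left inverse.
\end{cor}

\begin{proof}
If $\delta\neq0$, then $A_0\cong B_0$ and we apply the second statement of Lemma \ref{pizzetti}. Let $\delta=0$. The map $Y\to Y\otimes A_0$ is split by multiplication whenever $Y=Y'\otimes A_0$. By naturality it is then split for every direct summand of such a module. By Lemmas \ref{pizzetti} and \ref{sphere}, both $V$ and $V^*$ are direct summands of $Z\otimes A_0$. As $a+b>0$, the module $T$ is a direct summand of some $Y'\otimes A_0$.
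\end{proof}

\section{Systems and compatible families}\label{sec:systems}

In this section we prove Theorem \ref{thmC} for all four series. We fix a classical space $V$ and a $G$-module $M$. The induction needs coefficients which are more general than tensor powers.

\begin{defi}
A \emph{system} $X$ for $V$ consists of $G^{(s)}$-modules $X_s$, $0\leq s\leq k$, and even $G^{(s+1)}$-equivariant maps $\pr\colon X_s\to X_{s+1}$. We require each composite $X_0\to X_s$ to be $H_s$-equivariant for the trivial action on $X_s$. A morphism of systems is a family of even module homomorphisms commuting with $\pr$.
\end{defi}

Examples are $T^{a,b}=(T^{a,b}(V^{(s)}))_s$, $A=(A_s)_s$ and $B=(B_s)_s$. For $A$, note that $H_s$ lies in $G'$ and commutes with $G^{(s)}$ when $s\leq k'$, so that it fixes $G^{(s)}/G'^{(s)}$ pointwise. Tensor products and colimits of systems are formed termwise.

\begin{defi}
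For a system $X$ let $\cL(X)$ be the graded space of \emph{compatible families}
\[
c_s\in\big(X_s\otimes H^*(H_s,M)\big)^{G^{(s)}},\qquad0\leq s\leq k,
\]
that is, of families such that
\begin{equation}\label{compatible}
(\pr\otimes1)c_s=(1\otimes\res)c_{s+1}\quad\text{in }X_{s+1}\otimes H^*(H_s,M)
\end{equation}
for all $s<k$. Let $\Phi_s$ be the composite
\[
H^*(G,X_0\otimes M)\to H^*(H_s,X_0\otimes M)\to H^*(H_s,X_s\otimes M)=X_s\otimes H^*(H_s,M).
\]
\end{defi}

The image of $\Phi_s$ consists of $G^{(s)}$-invariants by (H3). For $c_s=\Phi_s(h)$, both sides of \eqref{compatible} arise by restricting $h$ to $H_s$ and projecting to $X_{s+1}$. We therefore get a map
\[
\Phi_X=(\Phi_s)_s\colon H^*(G,X_0\otimes M)\to\cL(X).
\]
It is natural in the system $X$.

\begin{thm}\label{main}
For every classical space $V$, every $G$-module $M$ and all $a,b\geq0$, the map $\Phi_{T^{a,b}}$ is an isomorphism.
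\end{thm}

Call a system \emph{tensorial} if it lies in the smallest class which contains all $T^{a,b}$ and is closed under isomorphisms, parity shift, direct sums, direct summands and filtered colimits. The source and the target of $\Phi$ commute with these operations. So if the theorem holds for $V$, then $\Phi_X$ is an isomorphism for every tensorial system $X$ for $V$.

Assume now that $V\neq0$. A system $X$ for $V$ restricts to a system $X'=(X_s)_{s\leq k'}$ for $V'$.

\begin{lem}\label{tensorial}
Tensor products and restrictions of tensorial systems are tensorial. The system $A$ is tensorial.
\end{lem}

\begin{proof}
It suffices to check the first statement on the $T^{a,b}$. For tensor products it is clear. For restrictions it follows from $V^{(s)}=V'^{(s)}\oplus W$, since $G'$ acts trivially on $W$.

The homogeneous polynomials of degree $j$ on the $E^{(s)}$ form a system $P^j$. It is tensorial, being a direct summand of the $j$-th tensor power of $P^1$. Multiplication by $q$ is a morphism of systems $P^j\to P^{j+2}$, and $B=\varinjlim_jP^{2j}\oplus\varinjlim_jP^{2j+1}$. Hence $B$ is tensorial. By Lemma \ref{sphere}, $A$ is a direct summand of $B$.
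\end{proof}

\begin{lem}\label{shapiro}
For every system $X$, evaluation at the base point identifies the map $\Phi_{X\otimes A}$ for $V$ with the map $\Phi_{X'}$ for $V'$.
\end{lem}

\begin{proof}
By (H2), evaluation gives isomorphisms $H^*(G,X_0\otimes A_0\otimes M)\cong H^*(G',X_0\otimes M)$ and, for $s\leq k'$,
\[
\big(X_s\otimes A_s\otimes H^*(H_s,M)\big)^{G^{(s)}}\cong\big(X_s\otimes H^*(H_s,M)\big)^{G'^{(s)}}.
\]
They intertwine the maps $\Phi_s$, because the evaluation $A_0\to\C$ factors through $A_s$.

It remains to compare the conditions \eqref{compatible}. For $X\otimes A$, both sides of \eqref{compatible} are $G^{(s+1)}$-invariant elements of $X_{s+1}\otimes A_{s+1}\otimes H^*(H_s,M)$. If $s+1\leq k'$, then by (H2) they agree if and only if they agree at the base point, and this is \eqref{compatible} for $X'$. If $s+1=k>k'$, then $A_k=0$, so that $c_k=0$ and the condition is empty.
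\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X=T^{a,b}$. Suppose first that $\delta=0$ and $a=b=0$. Then $H_k=G$ and $G^{(k)}$ is trivial. Condition \eqref{compatible} says that every $c_s$ is the restriction of $c_k\in H^*(G,M)$, and $\Phi_k$ is the identity. So $\Phi_X$ is an isomorphism.

For the other cases we use induction on $\dim V$. If $V=0$ and $a+b>0$, both sides vanish. Let $V\neq0$ and assume that $\delta\neq0$ or $a+b>0$. Consider the morphisms of systems
\[
u\colon X\to X\otimes A,\qquad d^0,d^1\colon X\otimes A\to X\otimes A\otimes A,
\]
given by $u(t)=t\otimes1$, $d^0(t\otimes f)=t\otimes1\otimes f$ and $d^1(t\otimes f)=t\otimes f\otimes1$. They satisfy $d^0u=d^1u$. We use the same letters for the induced maps and make three observations.
\begin{enumerate}
\item The maps $\Phi_{X\otimes A}$ and $\Phi_{X\otimes A\otimes A}$ are isomorphisms. Indeed $X'$ and $(X\otimes A)'$ are tensorial by Lemma \ref{tensorial}, so Lemma \ref{shapiro} and the induction hypothesis apply.
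\item The map $u\colon\cL(X)\to\cL(X\otimes A)$ is injective. For $s\leq k'$ the map $X_s\to X_s\otimes A_s$ is injective. If $s=k>k'$, then $V^{(k)}=0$ and $a+b>0$, whence $X_k=0$.
\item By Corollary \ref{split} there is a $G$-homomorphism $\rho\colon X_0\otimes A_0\to X_0$ with $\rho u=1$. It satisfies $(\rho\otimes1)d^0=1$ and $(\rho\otimes1)d^1=u\rho$.
\end{enumerate}
The map $\rho$ need not come from a morphism of systems. We apply it only to $G$-cohomology.

If $\Phi_X(g)=0$, then $\Phi_{X\otimes A}(ug)=0$. Thus $ug=0$ by (1), and $g=\rho ug=0$. So $\Phi_X$ is injective.

Let $c\in\cL(X)$. By (1) we can write $uc=\Phi_{X\otimes A}(h)$. From $d^0uc=d^1uc$ and (1) we get $d^0h=d^1h$. Applying $\rho\otimes1$ yields $h=u\rho h$. Therefore
\[
u\,\Phi_X(\rho h)=\Phi_{X\otimes A}(u\rho h)=uc,
\]
and (2) gives $c=\Phi_X(\rho h)$. So $\Phi_X$ is surjective.
\end{proof}

The case $a=b=0$ reduces extensions between arbitrary modules to superdimension zero.

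\begin{cor}
For finite dimensional $G$-modules $M$ and $N$, restriction embeds $\Ext^*_G(M,N)$ into $\Ext^*_{H_k}(M,N)$. A class lies in the image if and only if, for every $s\leq k$, its restriction to $H_s$ is $G^{(s)}$-invariant.
\end{cor}

\section{The fundamental theorems in all degrees}\label{sec:fundamental}

We now take $M$ to be a character. The compatible families can then be written down.

\begin{thm}\label{fundamental}
Let $V$ be a classical space of any type, $T=T^{a,b}$ and $\C[p]=\C[p_i\mid1\leq\varrho(i)\leq k]$. Let $N_s$ be the kernel of the projection $T(V)^G\to T(V^{(s)})$. Then the multiplication map
\[
T(V)^G\otimes\C[p]\to H^*(G,T(V))
\]
is surjective with kernel $\sum_{\varrho(i)\leq k}N_{\varrho(i)}\otimes p_i\,\C[p]$. Hence
\[
H^*(G,T(V))\cong\bigoplus_{0\leq\varrho(i)\leq k}T(V^{(\varrho(i))})^{G^{(\varrho(i))}}\otimes p_i\,\C[p_1,\dots,p_i].
\]
\end{thm}

\begin{proof}
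Apply Theorem \ref{main} to $M=\C$. The supergroup $G^{(s)}$ acts trivially on $H^*(H_s,\C)$. For a monomial $w\in\C[p]$ put $\varrho(w)=\varrho(i)$, where $i\geq0$ is maximal such that $p_i$ divides $w$. By Lemma \ref{classes} we can write
\[
c_s=\sum_{\varrho(w)\leq s}c_{s,w}\otimes w,\qquad c_{s,w}\in T(V^{(s)})^{G^{(s)}},
\]
and \eqref{compatible} becomes $c_{s+1,w}=\pr(c_{s,w})$ for $s\geq\varrho(w)$. A compatible family thus amounts to a free choice of the elements $c_{\varrho(w),w}$, almost all zero. This gives the direct sum decomposition.

For $f\in T(V)^G$, the class $fw$ corresponds to the projection of $f$ to $T(V^{(\varrho(w))})$, placed in the component of $w$. This projection is surjective on invariants by Theorem \ref{fft}. So the multiplication map is surjective with kernel $\bigoplus_wN_{\varrho(w)}\otimes w$. Since $N_0\subseteq N_1\subseteq\dots\subseteq N_k$, this is the stated sum.
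\end{proof}

From now on $V$ is of type $\OSp$.

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{corB}]
The statement of Theorem \ref{thmA} is compatible with direct sums, direct summands and duality. We may therefore assume that $X$ is the unit object and $\F Y=V^{\otimes d}$. On Brauer diagrams from $0$ to $d$, the functor $\F^{(s)}$ is the composite of $\F$ with the projection to $(V^{(s)})^{\otimes d}$. Now use Theorem \ref{fundamental} and the fullness of $\F$. Corollary \ref{corB} follows because $I_s$ is generated by the $e_\lambda$ with $\kappa(\lambda)>k-s$, by Theorem \ref{deligne}(2).
\end{proof}

The Brauer diagrams from $0$ to $2d$ span the $S_{2d}$-module $\bigoplus_{\nu\vdash d}S^{2\nu}$, where $S^{2\nu}$ is the Specht module for $(2\nu_1,2\nu_2,\dots)$. By the second fundamental theorem \cite{LZ2}, $\F$ kills exactly the summands with $\nu_{r+1}>n$. Applying this to every $G^{(s)}$ makes Theorem \ref{thmA} fully explicit.

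\begin{cor}\label{specht}
As a graded $S_{2d}$-module,
\[
H^*(G,V^{\otimes2d})\cong\bigoplus_{\nu\vdash d,\ \nu_{r+1}\leq n}S^{2\nu}\otimes\C[p_1,\dots,p_{s(\nu)}],
\]
where $s(\nu)$ is the largest $s\leq k$ with $\nu_{r-2s+1}\leq n-s$. Odd tensor powers have no cohomology.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thmD}]
Apply Theorem \ref{main} to $M=\Ber$. By Lemma \ref{classes}, the $G^{(s)}$-module $H^*(H_s,\Ber)$ is $\Ber\otimes\epsilon_s\,\C[p_1,\dots,p_s]$, and the right hand side of \eqref{compatible} is zero. Let $\sigma\in G^{(s)}$ be the reflection in a nonisotropic even vector of $U_{s+1}$. It fixes $c_s$, satisfies $\pr\circ\sigma=\pr$ and acts on $\Ber$ by $-1$. Hence the left hand side of \eqref{compatible} is zero as well. So every family is compatible.
\end{proof}

\section{Indecomposable tensors}\label{sec:indecomposable}

Let $M=\chi$ be one of the characters $\C$ and $\Ber$. Caps do not commute with $\pr$, so Brauer diagrams are in general not morphisms of systems. To pass to direct summands we need the following lemma. Its proof uses the contracting homotopy familiar from the Duflo--Serganova functor \cite{DS}.

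\begin{lem}\label{natural}
For every Brauer diagram $f$ from $a$ to $b$ we have $\Phi_s\circ\F(f)=\F^{(s)}(f)\circ\Phi_s$ on $H^*(G,V^{\otimes a}\otimes\chi)$.
\end{lem}

\begin{proof}
Put $U=U_1\oplus\dots\oplus U_s$ and write $V^{\otimes a}=(V^{(s)})^{\otimes a}\oplus Y$, where $Y$ is the sum of the tensor products with at least one factor $U$. The component $(V^{(s)})^{\otimes a}\to(V^{(s)})^{\otimes b}$ of $\F(f)$ is $\F^{(s)}(f)$. It therefore suffices to show that every $H_s$-homomorphism $\ell\colon Y\to\C$ induces the zero map $H^*(H_s,Y\otimes\chi)\to H^*(H_s,\chi)$.

Let $\h$ be the Lie superalgebra of $H_s$. By (H1), a cocycle is given by a polynomial map $c\colon\h_\od\to Y$ with $x\cdot c(x)=0$. A generic $x\in\h_\od$ is invertible on $U$. Let $h$ be the odd endomorphism of $Y$ which applies $\frac12x^{-1}$ to the first factor $U$ of each summand. Then $xh+hx=1$, so that $c(x)=x\cdot hc(x)$ and $\ell(c(x))=0$. By density $\ell\circ c=0$.
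\end{proof}

Write $\R(\lambda)$ as the image of an idempotent of a Brauer algebra. By Lemma \ref{natural} and Theorem \ref{main}, $\Phi$ identifies $H^*(G,\F\R(\lambda)\otimes\chi)$ with the compatible families such that $c_s\in\F^{(s)}\R(\lambda)\otimes H^*(H_s,\chi)$ for all $s$.

The next lemma uses Theorem \ref{main} for a module which is not a character.

\begin{lem}\label{hull}
Let $R$ be an indecomposable direct summand of $V^{\otimes d}$ and $0\neq f\in(R\otimes\chi)^G$. If $k=0$ or $\pr(f)=0$, then $R$ is the injective hull of $\chi$.
\end{lem}

\begin{proof}
Let $I$ be the injective hull of $\chi$. It is finite dimensional, since $G_\ev$ is reductive. Dualizing the inclusion gives an exact sequence $0\to N\to I^*\to\chi\to0$. Consider the image $\partial f\in H^1(G,V^{\otimes d}\otimes N)$ of $f$ under the connecting homomorphism. We have $\Phi_0(\partial f)=0$ because $H_0$ is trivial. For $s\geq1$ we have $\Phi_s(\partial f)=\partial\Phi_s(f)=0$. By Theorem \ref{main}, $\partial f=0$.

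Thus $f$ lifts to an invariant of $V^{\otimes d}\otimes I^*$ and, after projecting, to an invariant of $R\otimes I^*$. In other words, the embedding $\chi\to R$ given by $f$ extends to $I$. The extension is nonzero on the socle, hence injective, hence split. As $R$ is indecomposable, $R\cong I$.
\end{proof}

\begin{thm}\label{indecomposable}
Let $s=k-\kappa(\lambda)\geq0$. If $\F^{(s)}\R(\lambda)$ is the injective hull of the $G^{(s)}$-module $\chi$, then $\Phi_s$ induces an isomorphism
\[
H^*(G,\F\R(\lambda)\otimes\chi)\cong H^*(H_s,\chi).
\]
Otherwise $H^*(G,\F\R(\lambda)\otimes\chi)=0$.
\end{thm}

\begin{proof}
Put $Y_t=(\F^{(t)}\R(\lambda)\otimes\chi)^{G^{(t)}}$. By Lemma \ref{natural} for $G^{(t)}$, in degree zero, $\pr$ maps $Y_t$ to $Y_{t+1}$. By Theorem \ref{deligne}, $Y_t=0$ for $t>s$.

We apply Lemma \ref{hull} to the supergroups $G^{(t)}$. For $t=s$ it shows that $Y_s=0$ unless $\F^{(s)}\R(\lambda)$ is the injective hull of $\chi$, in which case $\dim Y_s=1$. For $t<s$ the module $\F^{(t)}\R(\lambda)$ is not injective, so $\pr\colon Y_t\to Y_{t+1}$ is injective.

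If $\chi=\C$, these maps are also surjective, by fullness. Then \eqref{compatible} determines $c_{s-1},\dots,c_0$ from an arbitrary $c_s$. If $\chi=\Ber$, these maps are zero by the proof of Theorem \ref{thmD}. Then $Y_t=0$ for $t<s$, and $c_s$ is again arbitrary. In both cases $\Phi_s$ is an isomorphism onto $Y_s\otimes H^*(H_s,\chi)$.
\end{proof}

\section{Cohomology of the Lie superalgebra}\label{sec:lie}

Let $r\geq1$ and let $R$ be a finite dimensional $G$-module. Denote by $C(R)$ the complex of $\g_\ev$-equivariant polynomial maps $\g_\od\to R$, which computes $H^*(\g,\g_\ev;R)$. It is a complex of modules over the polynomial ring
\[
\mathcal S=\C[\g_\ev]^{\g_\ev}=\C[\mathfrak{so}(r)]^{\mathfrak{so}(r)}\otimes\C[b_1,\dots,b_n],
\]
where $f$ acts by multiplication with $x\mapsto f(x^2)$. Here $b_i(y)$ is the coefficient of $t^{2i}$ in $\det(1+ty|_{V_\od})$. The operator $x^2$ has the same nonzero eigenvalues on $V_\ev$ and $V_\od$, so $b_i$ acts as $p_i$.

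We use the theorem of Chevalley and Koszul, see \cite[Chapter IX]{GHV} and, for differential modules, \cite{AM}. It applies to the Chevalley--Eilenberg complex of $\g$ with the connection $\g\to\g_\ev$, whose curvature is a nonzero multiple of $x\mapsto x^2$. It says that for homogeneous free generators $f_1,\dots,f_l$ of $\mathcal S$ we have
\begin{equation}\label{koszul}
H^*(\g,R)\cong H^*\big(C(R)\otimes\Lambda(\xi_1,\dots,\xi_l)\big),\qquad d\xi_j=f_j,\quad\deg\xi_j=2\deg f_j-1.
\end{equation}
The right hand side does not change if $C(R)$ is replaced by a complex joined to it by an $\mathcal S$-linear quasi-isomorphism.

\begin{proof}[Proof of Corollary \ref{corE}]
If $\F^{(s)}\R(\lambda)$ is not the injective hull of $\C$ or $\Ber$, then $C(R)$ is acyclic by \eqref{connected} and Theorem \ref{indecomposable}. Hence $H^*(\g,R)=0$. So assume that it is the injective hull of $\chi$.

Let $r>2s$. Then $\Ber$ is nontrivial on $G^{(s)}$, so $\chi$ is unique and $C(R)$ has cohomology $H^*(G,R\otimes\chi)$. Regard $R$ as a direct summand of $V^{\otimes d}$. Choose a homogeneous linear form $\ell$ on $(V^{(s)})^{\otimes d}$ which is nonzero on the socle of $\F^{(s)}\R(\lambda)$. Its composite with the projection $R\to(V^{(s)})^{\otimes d}$ is $H_s$-invariant. Restricting cochains to the Lie superalgebra $\h$ of $H_s$ and applying this composite gives a chain map from $C(R)$ to $\C[\h_\od]^{\h_\ev}$, which has zero differential.

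We compose this map with the projection onto the summand $N=H^*(H_s,\chi)$. Since $r>2s$, every $\mathrm{SO}(r)$-invariant polynomial restricts to an $\mathrm{O}(2s)$-invariant one on $\mathfrak{so}(2s)$. So $\mathcal S$ acts on the target through $H^*(H_s,\C)$, and the resulting map $C(R)\to N$ is $\mathcal S$-linear. It is a quasi-isomorphism by Theorem \ref{indecomposable}.

By Lemma \ref{classes}, $N$ is free of rank one over $\C[b_1,\dots,b_s]$. Its generator has degree $0$ if $\chi=\C$ and degree $2s$ if $\chi=\Ber$. The Koszul complex of $b_1,\dots,b_s$ on $N$ therefore maps quasi-isomorphically onto a one dimensional graded $\mathcal S$-module. The remaining generators of $\mathcal S$ act on this module by zero. By \eqref{koszul}, $H^*(\g,R)$ is the exterior algebra on the corresponding $\xi_j$, shifted by the degree of the generator. These $\xi_j$ are the primitive generators of $H^*(\mathfrak{so}(r))$ and the classes $y_{s+1},\dots,y_n$ attached to $b_{s+1},\dots,b_n$.

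Finally let $r=2s$. Then $s=k$ and $G^{(s)}=\mathrm{Sp}(2n-2s)$. Thus $\F^{(s)}\R(\lambda)$ is trivial, and $\lambda=\emptyset$ by Theorem \ref{deligne}. The complex $C(\C)$ has zero differential. By \eqref{connected}, Theorem \ref{indecomposable} and Lemma \ref{classes}, it is free of rank one over $\C[\mathfrak{so}(r)]^{\mathfrak{so}(r)}$. The same argument now leaves the exterior algebra on $y_1,\dots,y_n$, which is $H^*(\mathfrak{sp}(2n))$.
\end{proof}

\appendix

\section{Small rank examples}

\subsection{The case $\OSp(3|2)$}
Here $k=1$ and $G^{(1)}=\mathrm{O}(1)$, with $V^{(1)}=\Ber$. Theorems \ref{thmA} and \ref{thmD} give
\[
H^*(G,\C)=\C[p_1],\qquad H^*(G,V\otimes\Ber)=\epsilon_1\,\C[p_1].
\]
We can compare this with the Loewy layers in \cite[Appendix A]{HNS}. In the notation used there, put $P_0=P(0|0,+)$ and $P_a=P(a|a-1,+)$ for $a\geq1$. Then $P_0$ covers $\C$ and $P_1$ covers $V\otimes\Ber$. The minimal projective resolution of $\C$ begins
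\[
\dots\to P_0\oplus P_3\oplus P_5\to P_2\oplus P_4\to P_1\oplus P_3\to P_2\to P_0.
\]
The module $P_1$ in degree $2$ accounts for $\epsilon_1$, and $P_0$ in degree $4$ accounts for $p_1$.

\subsection{The case $\OSp(4|2)$}
For any $r$ and $n$ with $k\geq1$, the adjoint representation $\g$ is the super exterior square of $V$. Theorems \ref{thmA} and \ref{thmD} give
\[
H^2(\g,\g_\ev;\g)\cong(\g^{(1)}\otimes\Ber)^{G^{(1)}},\qquad\g^{(1)}=\mathfrak{osp}(r-2|2n-2).
\]
The right hand side lies in the centre of $\g^{(1)}$. It is therefore zero unless $G^{(1)}=\mathrm{O}(2)$, that is, unless $G=\OSp(4|2)$, and then it is one dimensional. This agrees with the fact that $\mathfrak{osp}(4|2)$ deforms to the exceptional family $D(2,1;\alpha)$.

\subsection{The case $\OSp(4|4)$}
Here $k=2$, $\delta=0$ and $V^{(2)}=0$. We have $H^*(G,\C)=\C[p_1,p_2]$, but $p_2$ acts by zero on $H^*(G,V^{\otimes d})$ for all $d>0$. Both partitions $\nu$ of $2$ have $s(\nu)=1$ in Corollary \ref{specht}. Hence
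\[
\Ext^*_G(V\otimes V,V\otimes V)\cong\mathrm{Br}_2(0)\otimes\C[p_1]
\]
as algebras, where $\mathrm{Br}_2(0)$ is the three dimensional Brauer algebra with loop value $0$.

\end{document}
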